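\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{An elementary proof of the stability of utilitarian aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{nascimento2025} proved that a von Neumann-Morgenstern utility violates Pareto unanimity by at most $\epsilon$ if and only if it lies within $\epsilon/2$ of a utilitarian aggregator with nonnegative weights. We prove this theorem, in full generality, by a short induction on the number of individuals. Each step either discards an individual or gives an explicit formula for that individual's weight. The argument uses no minimax or separation theorem, no theorem of the alternative, and no topology. The same induction yields the versions with unrestricted and with positive weights. It also gives the duality formula for the distance to utilitarianism without compactness or continuity.
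\end{abstract}

\section{Introduction}

By the aggregation theorem of \citet{harsanyi1955}, a decision maker (DM) who maximizes expected utility and respects the unanimous judgments of $N$ expected utility maximizers has a utility $u_0$ of the form
\begin{equation}\label{eq:w}
w=\sum_{i=1}^N a_iu_i+b,
\end{equation}
where $u_1,\dots,u_N$ are the individual utilities. \citet{nascimento2025} showed that this conclusion is stable. His main result, Theorem 3 in that paper, concerns affine utilities on an arbitrary convex set. It says that the condition
\begin{equation}\label{eq:pareto}
u_i(x)\ge u_i(y)\ \text{ for all }i=1,\dots,N\quad\Longrightarrow\quad u_0(y)-u_0(x)\le\epsilon
\end{equation}
holds exactly when $u_0$ is uniformly within $\epsilon/2$ of a function (\ref{eq:w}) with nonnegative weights.

The original proof has three stages. The minimax theorem of \citet{kneser1952} and \citet{sion1958} is first applied on a compact domain. Optimal weights are then shown to exist, by Carath\'eodory's theorem for cones and a compactness argument. Finally, compactness of the domain is removed: the problem is solved on every polytope of alternatives, the resulting weights are bounded by inverting suitable matrices, and a convergent subnet is extracted.

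This paper replaces all three stages with one induction. If (\ref{eq:pareto}) remains true without individual $N$, that individual gets weight zero. Otherwise we restrict attention to comparisons in which individual $N$ is indifferent, and the induction hypothesis supplies the other weights. The remaining weight is the supremum of a ratio. A single pair of alternatives, the one showing that individual $N$ cannot be dropped, proves that this supremum is positive. The same pair in reverse order proves that it is finite. The only property of $\R$ needed beyond arithmetic and order is that bounded sets have suprema.

The ingredients have precedents. The division into two cases, with a witness fixing the sign of the last multiplier, comes from inductive proofs of Farkas' lemma, most directly that of \citet{bartl2008,bartl2012}.\footnote{\citet{dvorak2024} give an exposition and a formal verification of Bartl's proof. Replacing inequalities by equations is also the idea of a proof of Farkas' lemma due to Conforti, Di Summa and Zambelli, presented in \citet{vonstengel2022}.} Bartl works in a vector space and projects along the witness onto the kernel of the last functional. Such a projection need not preserve a convex set. We intersect the set with the kernel instead, and return to the whole set by the one-dimensional step in the proof of the Hahn--Banach theorem, which goes back to \citet{helly1912}. The two devices fit together because a set of utility differences is symmetric about the origin and stays so after each intersection. For exact aggregation, \citet{demeyer1995} work with the convex range of the utilities, \citet[Lemma 4]{hosoya2023} treats Pareto indifference by induction on the number of functionals, and \citet{peitler2026} give a self-contained matrix proof. We know of no proof in the literature of the approximate theorem other than the original one.

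Section \ref{sec:framework} fixes the setting. Section \ref{sec:results} states the main theorem and its companions, which together cover Theorems 1--6 of \citet{nascimento2025}. Section \ref{sec:conclude} compares the argument with the route through convex programming. Proofs are in Appendix \ref{app}, and the main theorem needs only Sections \ref{app:prop} and \ref{app:main}.

\section{Framework}\label{sec:framework}

Throughout, $X$ is a nonempty convex subset of a real vector space, $\epsilon\ge0$, and $u_0,u_1,\dots,u_N\colon X\to\R$ are affine, that is,
\[
u_j(\lambda x+(1-\lambda)y)=\lambda u_j(x)+(1-\lambda)u_j(y)\qquad(x,y\in X,\ 0\le\lambda\le1).
\]
The index $0$ refers to the DM, and $i$ ranges over the individuals $1,\dots,N$. The set $X$ carries no topology, and the utilities may be unbounded or linearly dependent. For $e\colon X\to\R$ we write $\norm{e}_\infty=\sup_X|e|$ and $\omega_e(X)=\sup_X e-\inf_X e$, allowing the value $+\infty$. All axioms and terminology follow \citet{nascimento2025}.

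\begin{definition}
Let $\W$ consist of the functions (\ref{eq:w}) with real coefficients. Let $\W_+$ and $\W_{++}$ consist of those that can be written with all $a_i\ge0$ and with all $a_i>0$, respectively. If $\mathcal C$ is one of these three classes, $u_0$ is approximately utilitarian given $(\epsilon,\mathcal C)$ when $\norm{u_0-w}_\infty\le\epsilon/2$ for some $w\in\mathcal C$.
\end{definition}

Record what happens in a move from $y$ to $x$ by the vector
\[
z(x,y)=\bigl(u_0(y)-u_0(x),\ u_1(x)-u_1(y),\ \dots,\ u_N(x)-u_N(y)\bigr).
\]
Its coordinate $z_0$ is the DM's loss, and $z_i$ is the gain of individual $i$. Put
\[
Z=\{z(x,y):x,y\in X\}\subseteq\R^{N+1}.
\]
The set $Z$ is convex, being an affine image of $X\times X$. It is also \emph{symmetric}, meaning that $Z=-Z$, because $z(y,x)=-z(x,y)$. In terms of $Z$, approximate utilitarianism is one linear inequality.\footnote{This is Proposition 1 of \citet{nascimento2025} in different notation. Its short proof is included for completeness.}

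\begin{proposition}\label{prop:center}
Fix $a\in\R^N$ and let $e_a=u_0-\sum_i a_iu_i$. There is $b\in\R$ with $\norm{e_a-b}_\infty\le\epsilon/2$ if and only if
\begin{equation}\label{eq:goal}
z_0+\sum_{i=1}^N a_iz_i\le\epsilon\quad\text{for all }z\in Z.
\end{equation}
\end{proposition}

\section{Approximate utilitarian aggregation}\label{sec:results}

\subsection{Nonnegative weights}

We first restate condition (\ref{eq:pareto}) in terms of $Z$.

\begin{definition}[$\epsilon$-Semistrong Pareto]
This condition holds when $z_0\le\epsilon$ for every $z\in Z$ with $z_1,\dots,z_N\ge0$.
\end{definition}

The main theorem is the following.

\begin{theorem}[{\citealp[Theorem 3]{nascimento2025}}]\label{thm:main}
Conditions (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] $\epsilon$-Semistrong Pareto holds.
\item[(ii)] $u_0$ is approximately utilitarian given $(\epsilon,\W_+)$.
\end{enumerate}
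\end{theorem}

The proof constructs the weights. Suppose that individual $N$ cannot be dropped, and that $a_1,\dots,a_{N-1}$ satisfy (\ref{eq:goal}) on the part of $Z$ where $z_N=0$. We then take
\begin{equation}\label{eq:formula}
a_N=\sup_{z\in Z,\ z_N<0}\frac{z_0-\epsilon+\sum_{i<N}a_iz_i}{-z_N}.
\end{equation}
This is the least weight for which (\ref{eq:goal}) holds in the comparisons where individual $N$ loses. It also works where that individual gains, because a gain and a loss can be mixed into a comparison that leaves the individual indifferent.

\begin{example}
We run the construction on an example from \citet{nascimento2025}. Let $X$ be the simplex in $\R^3$, with $u_0(x)=x_3+\alpha x_2$, $u_1(x)=x_1$ and $u_2(x)=1-x_1$. Take $0<\alpha<1$ and $\epsilon=1-\alpha$. Since $u_0(y)\le1-y_1$ and $u_0(x)\ge\alpha(1-x_1)$,
\[
z_0-\epsilon\le\alpha x_1-y_1\le\alpha(x_1-y_1)=-\alpha z_2 .
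\]
Equality holds at $x=(1,0,0)$, $y=(0,0,1)$, where $z=(1,1,-1)$. This pair shows that individual 2 cannot be dropped. Where $z_2=0$ we have $z_0\le\epsilon$, so individual 1 is dropped and $a_1=0$. Formula (\ref{eq:formula}) then gives $a_2=\alpha$.
\end{example}

Choosing the best $\epsilon$ gives a duality formula. Define the size of the worst violation of unanimity by
\[
\epsilon^*=\sup\{z_0:z\in Z,\ z_1,\dots,z_N\ge0\}.
\]
Since $0\in Z$, we have $\epsilon^*\in[0,+\infty]$.

\begin{theorem}\label{thm:duality}
The minima below are attained, and
\[
\min_{a\in\R^N_+}\omega_{e_a}(X)=\epsilon^*,\qquad \min_{w\in\W_+}\norm{u_0-w}_\infty=\frac{\epsilon^*}{2}.
\]
\end{theorem}

When $X$ is compact and the utilities are continuous, the supremum defining $\epsilon^*$ is a maximum. In that case Theorems \ref{thm:duality} and \ref{thm:main} reduce to Theorems 1 and 2 of \citet{nascimento2025}. His concluding section suggests that the duality formula should survive without these assumptions, as Theorem \ref{thm:duality} confirms.

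Weights of arbitrary sign correspond to a weaker axiom.

\begin{definition}[$\epsilon$-Pareto Indifference]
This condition holds when $z_0\le\epsilon$ for every $z\in Z$ with $z_1=\dots=z_N=0$.
\end{definition}

\begin{theorem}[{\citealp[Theorem 4]{nascimento2025}}]\label{thm:indiff}
Conditions (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] $\epsilon$-Pareto Indifference holds.
\item[(ii)] $u_0$ is approximately utilitarian given $(\epsilon,\W)$.
\end{enumerate}
\end{theorem}

\subsection{Positive weights}

On a general domain, positive weights are characterized by an axiom on sequences of comparisons.

\begin{definition}[Sequential $\epsilon$-Strong Pareto]\label{def:seq}
This condition has two parts.
\begin{enumerate}
\item[(a)] $\epsilon$-Semistrong Pareto holds.
\item[(b)] There is no individual $i$ and sequence $(z^n)$ in $Z$ such that $z^n_i>0$ for all $n$,
\[
\liminf_{n\to\infty}\frac{z^n_0-\epsilon}{z^n_i}\ge0,\quad\text{and}\quad
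\liminf_{n\to\infty}\frac{z^n_j}{z^n_i}\ge0\ \text{ for every individual }j\ne i.
\]
\end{enumerate}
\end{definition}

\begin{theorem}[{\citealp[Theorem 5]{nascimento2025}}]\label{thm:seq}
Conditions (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] Sequential $\epsilon$-Strong Pareto holds.
\item[(ii)] $u_0$ is approximately utilitarian given $(\epsilon,\W_{++})$.
\end{enumerate}
\end{theorem}

The original proof applies the minimax theorem again. We observe instead that part (b) lets us subtract a small multiple of $u_i$ from $u_0$, and add it to the other individuals' utilities, without losing $\epsilon$-Semistrong Pareto. The perturbed problem gives a positive weight to $i$. We then combine the solutions for the different individuals, as in \citet{geoffrion1968} and \citet{nascimento2025}.

On a polytope, sequences are unnecessary.

\begin{definition}[$\epsilon$-Strong Pareto]
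This condition holds when every $z\in Z$ with $z_1,\dots,z_N\ge0$ satisfies $z_0\le\epsilon$, with strict inequality if some $z_i>0$.
\end{definition}

\begin{theorem}[{\citealp[Theorem 6]{nascimento2025}}]\label{thm:poly}
If $X$ is the convex hull of a finite set, conditions (i) and (ii) are equivalent.
\begin{enumerate}
\item[(i)] $\epsilon$-Strong Pareto holds.
\item[(ii)] $u_0$ is approximately utilitarian given $(\epsilon,\W_{++})$.
\end{enumerate}
\end{theorem}

Here the induction is applied to the mixing coefficients of the vertices, and no structure theory of polyhedra is needed.

\section{Concluding remarks}\label{sec:conclude}

The weights in (\ref{eq:goal}) are Lagrange multipliers for maximizing $z_0$ over $Z$ subject to $z_1,\dots,z_N\ge0$. Ordinary separation does not suffice to produce them, since the separating functional may have coefficient zero on $z_0$. For instance, if $u_2=-u_1$, then $z_1+z_2$ vanishes on $Z$, and no comparison makes everyone strictly better off. One could instead quote the Kuhn--Tucker theorem for affine constraints with a feasible point in the relative interior of the domain \citep[Theorem 28.2]{rockafellar1970}, taking the origin as that point. Thus the statement of Lemma \ref{lem:main} below is a case of a classical result. That result, however, contains the whole difficulty, and its proof there rests on the theory of relative interiors and on a special separation theorem for polyhedra. Our contribution is the direct proof, in which degenerate profiles of utilities need no separate treatment.

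Symmetry is what makes this possible, and Lemma \ref{lem:main} is false without it. In the disk $z_0^2+(z_1+1)^2\le1$, the only point with $z_1\ge0$ is the origin. Yet for every real $a$, the maximum of $z_0+az_1$ on the disk is $\sqrt{1+a^2}-a>0$. In an aggregation problem this cannot happen, because every comparison can be reversed.

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:center}}\label{app:prop}

At $z=z(x,y)$, the left side of (\ref{eq:goal}) equals $e_a(y)-e_a(x)$. So (\ref{eq:goal}) says that $\omega_{e_a}(X)\le\epsilon$. This holds if and only if the values of $e_a$ lie in a closed interval of length $\epsilon$, that is, in $[b-\epsilon/2,\,b+\epsilon/2]$ for some $b$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:main}
Let $C=-C$ be a convex subset of a real vector space, let $\epsilon\ge0$, and let $g,h_1,\dots,h_N$ be linear functionals, where $N\ge0$. Suppose that $g(z)\le\epsilon$ for every $z\in C$ with $h_1(z),\dots,h_N(z)\ge0$. Then there are $a_1,\dots,a_N\ge0$ such that
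\[
g+\sum_{i=1}^N a_ih_i\le\epsilon\quad\text{on }C.
\]
\end{lemma}

\begin{proof}
We use induction on $N$, for all sets $C$ at once. For $N=0$ the conclusion is the hypothesis. Let $N\ge1$.

If the hypothesis still holds when $h_N$ is omitted, take $a_N=0$ and apply the induction hypothesis. Otherwise there is $z^*\in C$ with $h_i(z^*)\ge0$ for all $i<N$ and $g(z^*)>\epsilon$. Necessarily $h_N(z^*)<0$.

The set $C_0=\{z\in C:h_N(z)=0\}$ is convex and symmetric, and on it the constraint $h_N\ge0$ is automatic. By induction there are $a_1,\dots,a_{N-1}\ge0$ such that the affine function
\[
f=g-\epsilon+\sum_{i<N}a_ih_i
\]
satisfies $f\le0$ on $C_0$. Note that $f(z^*)>0$.

Let $p,q\in C$ with $h_N(p)>0>h_N(q)$. The convex combination of $p$ and $q$ with weights proportional to $-h_N(q)$ and $h_N(p)$ lies in $C_0$. Hence $-h_N(q)f(p)+h_N(p)f(q)\le0$, that is,
\begin{equation}\label{eq:slopes}
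\frac{f(q)}{-h_N(q)}\le\frac{-f(p)}{h_N(p)}.
\end{equation}
Let $a_N$ be the supremum of the left side over all $q\in C$ with $h_N(q)<0$. The choice $q=z^*$ shows that $a_N>0$, and the choice $p=-z^*$ in (\ref{eq:slopes}) shows that $a_N<\infty$. Now $f+a_Nh_N\le0$ at every point of $C$: by the definition of $a_N$ where $h_N<0$, by (\ref{eq:slopes}) where $h_N>0$, and by the choice of $f$ where $h_N=0$.
\end{proof}

Assume (i). Lemma \ref{lem:main}, with $C=Z$, $g(z)=z_0$ and $h_i(z)=z_i$, gives (\ref{eq:goal}) for some $a\in\R_+^N$. Proposition \ref{prop:center} then gives (ii). Conversely, (ii) gives (\ref{eq:goal}) for some $a\in\R^N_+$, so $z_0\le\epsilon$ whenever $z\in Z$ and $z_1,\dots,z_N\ge0$. \qed

\subsection{Proof of Theorem \ref{thm:duality}}

For every $a\in\R^N_+$,
\[
\omega_{e_a}(X)=\sup_{z\in Z}\Bigl(z_0+\sum_i a_iz_i\Bigr)\ge\epsilon^*.
\]
If $\epsilon^*=\infty$, every $a$ gives equality. Otherwise Lemma \ref{lem:main} with $\epsilon=\epsilon^*$ provides an $a$ that gives equality. The second formula follows because $\min_b\norm{e_a-b}_\infty=\omega_{e_a}(X)/2$, by Proposition \ref{prop:center}. \qed

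\subsection{Proof of Theorem \ref{thm:indiff}}

As in the original proof, apply Theorem \ref{thm:main} to the $2N$ utilities $\pm u_1,\dots,\pm u_N$. For this list, $\epsilon$-Semistrong Pareto is condition (i), and the aggregators with nonnegative weights are exactly the members of $\W$. \qed

\subsection{Proof of Theorem \ref{thm:seq}}

Assume (i) and fix an individual $i$. There is $\delta>0$ for which no $z\in Z$ satisfies
\[
z_i>0,\qquad z_0-\epsilon\ge-\delta z_i,\qquad z_j\ge-\delta z_i\ \text{ for every individual }j\ne i.
\]
Otherwise, solutions for $\delta=1/n$ would form a sequence forbidden by Definition \ref{def:seq}(b). Put
\[
g(z)=z_0+\delta z_i,\qquad h_i(z)=z_i,\qquad h_j(z)=z_j+\delta z_i\quad(j\ne i).
\]
If $z\in Z$ and $h_1(z),\dots,h_N(z)\ge0$, then $g(z)\le\epsilon$. This follows from the choice of $\delta$ when $z_i>0$, and from Definition \ref{def:seq}(a) when $z_i=0$. By Lemma \ref{lem:main}, $g+\sum_j c_jh_j\le\epsilon$ on $Z$ for some $c\in\R^N_+$. Collecting terms gives (\ref{eq:goal}) with nonnegative weights, the $i$th of which is at least $\delta$. The average of the $N$ weight vectors obtained for $i=1,\dots,N$ satisfies (\ref{eq:goal}) and has all coordinates positive. Proposition \ref{prop:center} gives (ii).

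Conversely, let (\ref{eq:goal}) hold with positive weights. Part (a) follows from Theorem \ref{thm:main}. For a sequence as described in part (b), dividing (\ref{eq:goal}) by $z_i^n$ gives
\[
\frac{z^n_0-\epsilon}{z^n_i}+\sum_{j\ne0,i}a_j\frac{z^n_j}{z^n_i}\le-a_i<0\quad\text{for all }n.
\]
This is impossible, since each term on the left has a nonnegative limit inferior. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

Inequality (\ref{eq:goal}) with positive weights immediately implies $\epsilon$-Strong Pareto, so (ii) implies (i).

Assume (i). We follow the usual way of deriving strict theorems of the alternative from Farkas' lemma, which is the case of Lemma \ref{lem:main} where $C$ is the whole space and $\epsilon=0$. The set $Z$ is the convex hull of finitely many points $z^1,\dots,z^K$, namely the vectors $z(x,y)$ with $x,y$ in a finite set generating $X$. For $\lambda\in\R^K$ put
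\[
H_0(\lambda)=\sum_{k=1}^K\lambda_k(z^k_0-\epsilon),\qquad H_i(\lambda)=\sum_{k=1}^K\lambda_kz^k_i\quad(i=1,\dots,N).
\]
If all $\lambda_k\ge0$ and $H_0(\lambda),\dots,H_N(\lambda)\ge0$, then $H_0(\lambda)=\dots=H_N(\lambda)=0$. This is clear for $\lambda=0$. Otherwise we may rescale so that $\sum_k\lambda_k=1$. Then $z=\sum_k\lambda_kz^k\in Z$ has $z_0\ge\epsilon$ and $z_1,\dots,z_N\ge0$, and (i) forces all of these to be equalities.

Apply Lemma \ref{lem:main} on $C=\R^K$, with bound $0$, with $g=H_0+\dots+H_N$, and with the constraints $H_j\ge0$ and $\lambda_k\ge0$. We obtain $c_j,d_k\ge0$ such that
\[
\sum_{j=0}^N(1+c_j)H_j(\lambda)+\sum_{k=1}^Kd_k\lambda_k\le0\quad\text{for all }\lambda\in\R^K.
\]
Taking $\lambda$ to be the $k$th unit vector shows that the positive weights $a_i=(1+c_i)/(1+c_0)$ satisfy the inequality in (\ref{eq:goal}) at $z^k$. They therefore satisfy it on all of $Z$, and Proposition \ref{prop:center} gives (ii). \qed

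\end{document}
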